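# OwnPace: Optimal Bidirectional Compression for Distributed Convex Optimization, with a Matching Lower Bound in Bits

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study smooth convex minimization by $n$ workers and a server when both the uplink and the downlink are costly. We give a method, OwnPace, that improves the communication complexity of 2Direction (Tyurin and Richtárik, 2023). In the $\mu$-strongly convex case, the server broadcasts $O(\alpha^{-1}\sqrt{L/\mu}\,\log\frac1\varepsilon)$ compressed messages and worker $i$ sends $O(\alpha_i^{-1}(1+\sqrt{L_i/(n\mu)})\log\frac1\varepsilon)$. Here $L$ and $L_i$ are the global and local smoothness constants, and $\alpha$ and $\alpha_i$ are the contraction parameters of the compressors. All compressors may be biased, no uncompressed vector is sent, and the number of rounds is that of accelerated gradient descent (AGD).

We also prove matching lower bounds on the number of *bits* on each link. They hold in high dimension, for arbitrary randomized protocols with unlimited local computation. In particular, the bit complexity of the two-worker problem is $\Theta(d\sqrt{L/\mu}\,\log\frac1\varepsilon)$ for large $d$. Both results cover the general convex case as well.

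## 1 Introduction

Compression makes messages shorter but usually makes them more numerous. This paper determines the best outcome of that trade for smooth convex problems on a star network.

### 1.1 The problem

Worker $i\in[n]$ holds $f_i:\mathbb R^d\to\mathbb R$, and the task is

$$\min_{x\in\mathbb R^d}\Big\{f(x):=\frac1n\sum_{i=1}^nf_i(x)\Big\}.$$

In each round the workers may write to the server (w2s), and then the server may broadcast to them (s2w). The server must output $\hat x$ with $\mathbb E f(\hat x)-f(x^*)\le\varepsilon$, where $x^*$ is a minimizer.

### 1.2 Assumptions

**Assumption 1.1.** Each $f_i$ is convex and $L_i$-smooth, with $L_i>0$. We write $L_{\max}=\max_iL_i$.

**Assumption 1.2.** The function $f$ is $L$-smooth and $\mu$-strongly convex, with $\mu\ge0$.

**Assumption 1.3.** The starting point is $0$, $\|x^*\|\le R$, and $\frac1n\sum_i\|\nabla f_i(0)\|^2\le G^2$.

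After decreasing the constants if necessary, $L_i\le nL\le\sum_jL_j$. We assume this, and $\varepsilon\le LR^2$, throughout. To treat all $\mu\ge0$ together, put $\bar\mu=\max\{\mu,\varepsilon/R^2\}$ and

$$\mathcal T(H)=\sqrt{\frac H{\bar\mu}}\,\log\frac{e\bar\mu R^2}{\varepsilon},\qquad \ell=\log\frac{eLR^2}{\varepsilon},\qquad \ell_0=\max\Big\{0,\log\frac{G^2}{nL^2R^2}\Big\}.$$

Thus $\mathcal T(L)$ is the iteration complexity of AGD. For $\mu=0$ it equals $\sqrt{LR^2/\varepsilon}$.

The symbols $O,\Omega,\Theta$ hide absolute constants, and a tilde also hides logarithms. The constant in $O_*$ may depend on $n,L_i,L,\mu,R,G,\varepsilon$, but not on $d$ or on the functions.

**Table 1.** Total communication (1) for $\mu>0$, without logarithms and start-up costs. Here $\kappa=L/\mu$ and $\kappa_{\max}=L_{\max}/\mu$. The compressor parameters are defined in Section 2.1.

| Method | Total communication |
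|---|---|
| AGD | $d\sqrt\kappa$ |
| 2Direction (Rand$K$ uplink, $r\le\frac12$) | $((1-r)K_\omega+rK_\alpha)\big(\sqrt{(\omega+1)\kappa/\alpha}+\omega\sqrt{\kappa_{\max}/n}+\frac1\alpha+\omega\big)$ |
| BiCoLoR (tuned Rand$K$, $r\le\frac12$) | $d\sqrt{\kappa_{\max}}$ |
| **OwnPace** (Theorem 5.1) | $(1-r)K_\omega(\omega+1)\big(1+\sqrt{\kappa_{\max}/n}\big)+r\frac{K_\alpha}\alpha\sqrt\kappa$ |
| **Optimal number of bits** (Corollary 5.4) | $(1-r)\,d\,\big(1+\sqrt{\kappa_{\max}/n}\big)+r\,d\sqrt\kappa$ |

## 2 Motivation: From Compressed Messages to Bits

Let $\mathfrak m^{\rm w2s}$ be the largest expected amount sent by a worker, and $\mathfrak m^{\rm s2w}$ the expected amount broadcast. Following Tyurin and Richtárik (2023), for $r\in[0,1]$ the total communication is

$$\mathfrak m^r=(1-r)\,\mathfrak m^{\rm w2s}+r\,\mathfrak m^{\rm s2w}.\tag{1}$$

They count coordinates. For lower bounds we count bits, since one real coordinate can encode arbitrarily much.

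**Definition 2.1.** In a *protocol*, each worker knows its function completely, all nodes share a random seed, and messages are arbitrary measurable functions of what the sender knows.

Each message belongs to a prefix-free set of binary strings, possibly containing only the empty string. This set is determined by the seed, the earlier broadcasts and, for a worker, its own earlier messages. The seed and the broadcasts determine when to stop.

An *$\varepsilon$-protocol* reaches accuracy $\varepsilon$ on every instance satisfying Assumptions 1.1–1.3. We write $\mathfrak b_0$ and $\mathfrak b_i$ for the worst-case expected numbers of bits sent by the server and by worker $i$.

### 2.1 Compression mappings

For $\alpha\in(0,1]$, a random map $\mathcal C$ belongs to $\mathbb B(\alpha)$ if $\mathbb E\|\mathcal C(v)-v\|^2\le(1-\alpha)\|v\|^2$ for all $v$. It belongs to $\mathbb U(\omega)$ if $\mathbb E\,\mathcal C(v)=v$ and $\mathbb E\|\mathcal C(v)-v\|^2\le\omega\|v\|^2$. In the second case $\mathcal C/(\omega+1)\in\mathbb B(1/(\omega+1))$.

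The usual examples are Top$K\in\mathbb B(K/d)$ and Rand$K\in\mathbb U(d/K-1)$. We write $K_\alpha$ and $K_\omega$ for the expected number of coordinates in a downlink and an uplink message.

### 2.2 Upper bounds

For uplink compression alone, ADIANA (Li et al., 2020) needs $\widetilde O((1+\omega/\sqrt n)\sqrt{\kappa_{\max}}+\omega)$ rounds by the analysis of He et al. (2023a). With a single worker, Lin et al. (2020) retain accelerated rates under quantization.

For bidirectional compression, 2Direction accelerated EF21-P + DIANA (Gruntkowska et al., 2023). Its bound multiplies the two compression parameters. Its authors list two limitations: it occasionally broadcasts full vectors, and it takes more rounds than AGD. BiCoLoR (Condat et al., 2026) avoids full vectors. It requires unbiased compressors in both directions, and its bound depends on $\kappa_{\max}$ rather than $\kappa$.

### 2.3 Lower bounds

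The lower bounds we know that grow like $\sqrt\kappa$ restrict the algorithm. They impose a span condition (Arjevani and Shamir, 2015; He et al., 2023a,b) or count matrix–vector queries (Dereziński et al., 2026).

For unrestricted protocols, Tsitsiklis and Luo (1987) and Alistarh and Korhonen (2021) prove bounds of order $d\log\frac1\varepsilon$ per worker. The latter leave the dependence on $\kappa$ open. The quadratic bounds of Vempala et al. (2020) concern exact linear systems with no bound on the condition number. Condat et al. (2026) regard an improvement on $d\sqrt{\kappa_{\max}}$ as unlikely.

## 3 Contributions

> **Main Problem. How much must each link carry in smooth convex distributed optimization, and can one method attain all these minima at once?**

**A)** OwnPace separates the costs of the links: each depends only on that link's compressor and one smoothness constant (Theorem 5.1). Its bound is never worse than those of 2Direction and can be polynomially better (Section 6).

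**B)** It removes both stated limitations of 2Direction. The workers' compressors no longer have to be unbiased or mutually independent.

**C)** With a simple quantizer, it sends the optimal number of bits on every link, up to an absolute constant, in high dimension (Theorems 5.2 and 5.3). The lower bound assumes nothing about spans, oracles, encodings or the number of rounds.

## 4 New Method: OwnPace

Set

$$p_0=\frac{\ell}{2\mathcal T(L)},\qquad p_i=\max\Big\{p_0,\sqrt{\frac{L_i}{nL}}\Big\}.$$

These numbers lie in $(0,1]$, because $1+\log z\le2\sqrt z$ for $z=L/\bar\mu\ge1$.

The method uses random maps $\mathcal P$ for the downlink, $\mathcal Q_i$ for the uplinks, and initial shifts $h_i^0$. For some $\delta\ge0$ we require

$$\mathbb E\|\mathcal P(v)-v\|^2\le\tfrac1{100}\|v\|^2+\delta^2,\tag{2}$$

$$\mathbb E\,\mathcal Q_i(v)=v,\qquad\mathbb E\|\mathcal Q_i(v)-v\|^2\le\tfrac2{p_i}\big(\|v\|^2+\delta^2\big),\tag{3}$$

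$$\tfrac1n\textstyle\sum_i\mathbb E\|h_i^0-\nabla f_i(0)\|^2\le nL^2R^2+2\delta^2.\tag{4}$$

Conditions (2) and (3) hold conditionally on the past. The errors of different workers in a round must be conditionally uncorrelated. Section 5 constructs these objects.

**Algorithm 1 (OwnPace).** Start from $x^0=u^0=w^0=0$, $s_i^0=\nabla f_i(0)$ and $A_0=1$. Write $B_t=L+\mu A_t/2$. For $t=1,2,\dots$:

1. All nodes compute
$$\eta_t=\tfrac1{80}\min\Big\{p_0,\sqrt{\tfrac{B_{t-1}}{LA_{t-1}}}\Big\},\quad a_t=\eta_tA_{t-1},\quad A_t=A_{t-1}+a_t,\quad y^t=\frac{A_{t-1}x^{t-1}+a_tw^{t-1}}{A_t}.$$
2. Worker $i$ sends $m_i^t=\mathcal Q_i\big(2\nabla f_i(y^t)-s_i^{t-1}-h_i^{t-1}\big)$ and sets
$$s_i^t=s_i^{t-1}+\tfrac{p_i}4\big(\nabla f_i(y^t)-s_i^{t-1}\big),\qquad h_i^t=h_i^{t-1}+\tfrac{p_i}8m_i^t.$$
3. The server, which tracks $\sum_ih_i^t$, computes
$$g^t=\frac1n\sum_i(h_i^{t-1}+m_i^t),\qquad u^t=\frac{B_{t-1}u^{t-1}+\frac12a_t\mu\,y^t-a_tg^t}{B_t},$$
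and broadcasts $\mathcal P(u^t-w^{t-1})$.
4. All nodes set $w^t=w^{t-1}+\mathcal P(u^t-w^{t-1})$ and $x^t=(A_{t-1}x^{t-1}+a_tw^t)/A_t$.

Output $x^T$ for the first $T$ with $A_T\ge2LR^2/\varepsilon$.

♦ The downlink step is EF21-P (Gruntkowska et al., 2023). It is compatible with acceleration once the relative error is a small constant.

♦ The shifts $h_i^t$ come from DIANA (Mishchenko et al., 2019). They are used to transmit the extrapolated gradient $2\nabla f_i-s_i$, where $s_i$ is a private running average. This replaces the common negative momentum of Allen-Zhu (2017) and lets each worker use its own time scale. Extrapolation for finite sums appears in Lan and Zhou (2018). Sampling in proportion to $\sqrt{L_i}$ appears in Allen-Zhu et al. (2016) and Grudzień et al. (2023).

## 5 Theoretical Communication Complexity of OwnPace

Appendix B shows that under (2)–(4),

$$T=O(\mathcal T(L)),\qquad\mathbb Ef(x^T)-f(x^*)\le\tfrac34\varepsilon+O_*(\delta^2).\tag{5}$$

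In particular, $p_iT=O(\mathcal T(L_i/n)+\ell)$.

### 5.1 Arbitrary compressors

We assume that every upload phase and every broadcast phase uses fresh randomness, and that successive calls by one node use independent randomness. Different workers may share randomness.

**Theorem 5.1.** *Let the server have a compressor in $\mathbb B(\alpha)$ and worker $i$ one in $\mathbb B(\alpha_i)$. OwnPace reaches accuracy $\varepsilon$ in $O(\mathcal T(L))$ rounds, with one gradient per worker per round, using only compressed messages. The server sends*

$$O\big(\mathcal T(L)/\alpha\big)$$

*messages, and worker $i$ sends in expectation*

$$O\big((\mathcal T(L_i/n)+\ell+\ell_0)/\alpha_i\big).$$

*Proof.* We verify (2)–(4) with $\delta=0$.

Given $\mathcal C\in\mathbb B(\alpha)$, a *block* compresses $v$, then compresses the remaining error, and so on, $\lceil5/\alpha\rceil$ times. This device is due to Huang et al. (2022). The sum of the messages has mean squared error at most $e^{-5}\|v\|^2\le\|v\|^2/100$. One server block gives (2). Applying $\lceil\ell_0\rceil$ successive worker blocks to $\nabla f_i(0)$ gives (4).

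For (3) we truncate at random, as in Rhee and Glynn (2015). Zukerman et al. (2025) also use this idea to debias compressors. Let $c_1,c_2,\dots$ be the outputs of successive blocks, each applied to the error left by the earlier ones. Then

$$(\mathbb E\|c_j\|^2)^{1/2}\le1.1\cdot10^{1-j}\|v\|,$$

and $\sum_jc_j=v$ almost surely, with absolute convergence. Independently of everything else, draw $J_i\ge0$ with $\mathbb P(J_i\ge j)=p_i2^{1-j}$ for $j\ge1$. Send $J_i$ blocks and set

$$\mathcal Q_i(v)=\sum_{j\le J_i}\frac{c_j}{p_i2^{1-j}}.$$

Conditionally on all the compressors' randomness, these vectors are unbiased and independent across workers. Hence their errors are uncorrelated. By Minkowski's inequality,

$$\big(\mathbb E\|\mathcal Q_i(v)\|^2\big)^{1/2}\le\frac{1.1\,\|v\|}{(1-\sqrt2/10)\sqrt{p_i}}\le\sqrt{2/p_i}\,\|v\|.$$

Finally $\mathbb EJ_i=2p_i$, so (5) gives the counts. ∎

### 5.2 Counting bits

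**Theorem 5.2.** *OwnPace can be implemented as an $\varepsilon$-protocol with*

$$\mathfrak b_0=O\big(d\,\mathcal T(L)\big)+O_*(1),\qquad\mathfrak b_i=O\big(d\,(\mathcal T(L_i/n)+\ell+\ell_0)\big)+O_*(1).$$

*Proof.* We use stochastic rounding, as in Alistarh et al. (2017). Fix $\delta>0$, independent of $d$, so that the last term in (5) is at most $\varepsilon/4$.

Given $v$, take the least integer $j\ge0$ with $\|v\|\le2^j\delta$. Round each coordinate, without bias, to a neighboring multiple of $2^j\delta/(10\sqrt d)$. The variance is at most $4^j\delta^2/400\le\|v\|^2/100+\delta^2$. The resulting integer vector has $\ell_1$-norm at most $11d$. Unary coding of this vector and of $j$ therefore takes at most $13d+j+1$ bits.

Use this quantizer as $\mathcal P$. Use it $\lceil\ell_0\rceil$ times on successive errors to obtain (4). For $\mathcal Q_i$, use it with probability $p_i$, decided by independent public coins, and divide by $p_i$. Otherwise send nothing and return $0$. This gives (3).

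The updates are linear and $\|\nabla f_i(y)\|\le\sqrt nG+L_i\|y\|$. By induction over the $O_*(1)$ steps, every quantized vector has second moment $O_*(1)$. Since $j\le1+\|v\|/\delta$, the exponents cost $O_*(1)$ expected bits in total. ∎

### 5.3 A matching lower bound

**Theorem 5.3.** *There is an absolute constant $C$ with the following property. Suppose that $L\ge C\bar\mu$, $G^2\ge nL^2R^2$, and $L_i\le\sum_{j\ne i}L_j$ for every $i$. Fix $\sigma\in(0,1)$, and let $d$ be sufficiently large in terms of these parameters. Then every $\varepsilon$-protocol with $\mathfrak b_0+\dots+\mathfrak b_n\le d^{2-\sigma}$ satisfies*

$$\mathfrak b_0=\Omega\big(d\,\mathcal T(L)\big),\qquad\mathfrak b_i=\Omega\big(d\,(\mathcal T(L_i/n)+\ell)\big)\quad\text{for all }i\in[n].$$

*The hard instances are quadratic.*

The condition on the $L_i$ holds whenever $n\ge2$ and all workers have the same bound $L_{\max}$. The cap on the total excludes protocols that relieve one link by sending whole Hessians over the others. It is unnecessary when both directions are charged.

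**Corollary 5.4.** *Assume the conditions of Theorem 5.3 on the parameters, and $\ell_0=O(\ell)$. Fix $r\in(0,1)$. For all sufficiently large $d$, the least value of (1) in bits, over all $\varepsilon$-protocols, is*

$$\Theta\Big((1-r)\,d\,\big(\mathcal T(L_{\max}/n)+\ell\big)+r\,d\,\mathcal T(L)\Big).$$

*Proof.* Theorem 5.2 gives the upper bound. If $\mathfrak b_0+\dots+\mathfrak b_n>d^{3/2}$, then $\mathfrak m^r\ge\min\{r,1-r\}d^{3/2}/(n+1)$, which exceeds the displayed quantity for large $d$. Otherwise Theorem 5.3 applies. ∎

## 6 Theoretical Comparison with Previous State of the Art

Consider the setting of 2Direction: $\mu>0$, uplink compressors in $\mathbb U(\omega)$, and full vectors permitted at cost $d$. We may then initialize exactly, and use the identity on the downlink when it is cheaper. Theorem 5.1 gives

$$\mathfrak m^r=\widetilde O\Big((1-r)K_\omega(\omega+1)\big(1+\sqrt{\kappa_{\max}/n}\big)+r\min\{K_\alpha/\alpha,d\}\sqrt\kappa+d\Big).\tag{6}$$

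**Theorem 6.1.** *For every $r\in[0,1]$, bound (6) is no larger, up to constants and logarithms, than the bounds in Theorems 5.2 and 5.4 of Tyurin and Richtárik (2023).*

*Proof.* Put $K^r=(1-r)K_\omega+rK_\alpha$. Both of their bounds are at least of order

$$K^r\Big(\sqrt{\max\{1,rd/K^r\}\,\kappa/\alpha}+\sqrt{\omega(\omega+1)\kappa_{\max}/n}+\omega+1\Big)+d.$$

This dominates our uplink term, since $\omega+1\le\sqrt{\omega(\omega+1)}+1$ and $\kappa_{\max}/n\le\kappa$. It dominates our downlink term, since

$$\sqrt{K^rrd/\alpha}\ge r\sqrt{dK_\alpha/\alpha}\ge r\min\{K_\alpha/\alpha,d\}.\qquad∎$$

Here are three regimes of strict improvement, all with Rand$K$ on the uplink.

**Unequal workers.** Let two workers have $L_i=nL$, let the rest have $L_i=L$, and let $\kappa\ge n$. All but two workers send $\widetilde O(d\sqrt{\kappa/n})$ coordinates. The bounds for 2Direction and ADIANA are at least $d\sqrt\kappa$ for every worker.

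**An effective downlink compressor.** Let $r=\frac12$, $K_\omega=K_\alpha=K$, $L_{\max}=L$ and $\min\{n,\kappa\}\ge(d/K)^2$. Then 2Direction saves a factor $\sqrt{\alpha d/K}$ over AGD, while (6) saves $\alpha d/K$. For Top$K$, both savings require contraction better than $K/d$ on the vectors actually compressed.

**Worst-case sparsifiers.** Let $\alpha=K_\alpha/d$, $L_{\max}=L$, $\kappa\ge n\ge4$ and $r=n^{-1/2}$. The sharper 2Direction bound contains the term $K^r(\omega+1)^{3/4}(\alpha n)^{-1/4}\sqrt\kappa$. Also $K^r\ge\frac d2(\omega+1)^{-3/4}(r\alpha)^{1/4}$. That bound is therefore at least of order $d\sqrt\kappa\,n^{-3/8}$ for every choice of $K_\omega$ and $K_\alpha$. Bound (6) is $d\sqrt\kappa\,n^{-1/2}$, which in this special case agrees with ADIANA.

## 7 Proof Sketch

For the upper bound, the extrapolated gradients average to the gradient of a $2L$-smooth majorant of $f$. OwnPace is AGD on this changing majorant. Each update of $s_i$ lowers the majorant by enough to pay for worker $i$'s compression noise.

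For the lower bound, two players hold random orthogonal matrices $O_1,O_2$. They define a quadratic whose approximate minimizers must correlate with $(O_2O_1)^ju_0$ for $j$ of order $\mathcal T$. We show that a player who sends $\beta d$ bits can reach correlation only $O(e^{O(\beta)}16^{-j})$.

To do so, we represent each input through a sum of two Gaussian matrices. We follow the posterior mean of one summand given the other and the transcript. This is a martingale whose total variance is $O(\beta)$. It can grow along one vector of the chain only in proportion to its size along the preceding one. An exponentially weighted potential, analogous to the propagation bounds of Lieb and Robinson (1972), completes the argument.

## 8 Limitations and Future Work

The dimension threshold in Theorem 5.3 is not explicit, and our proof needs it to be at least exponential in $\mathcal T(L)$. Some threshold is necessary, since a quadratic can be sent to sufficient accuracy in $\widetilde O(d^2)$ bits. Whether polynomial dimension suffices is open.

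The lower bound does not cover a worker whose $L_i$ exceeds the sum of all the others. It also does not match the start-up term $\ell_0$, which is absorbed by $\ell$ for small $\varepsilon$.

In OwnPace, silent workers still listen and compute gradients. We have not optimized constants or run experiments.

# Appendix

## A Useful Identities and Inequalities

For matrices, $\|\cdot\|$ is the operator norm, $\|\cdot\|_F$ is the Frobenius norm, and $\operatorname{tr}_m=\frac1m\operatorname{tr}$. We use the following standard facts.

**(F1) Smoothness.** Write $D_h(x,y)=h(x)-h(y)-\langle\nabla h(y),x-y\rangle$. If $h$ is convex and $H$-smooth, then $\|\nabla h(x)-\nabla h(y)\|^2\le2HD_h(x,y)$. If also $h\ge0$, then $\|\nabla h(x)\|^2\le2Hh(x)$.

**(F2) Gaussian polynomials.** Let $\chi$ be a polynomial of degree $k$ in independent $\mathcal N(0,s^2)$ variables $g_i$. Then

- $\operatorname{Var}\chi\le s^2\,\mathbb E\|\nabla\chi\|^2$;
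- $\mathbb E[g_i\chi]=s^2\,\mathbb E\,\partial_i\chi$;
- $\|\chi\|_{L^p}\le(p-1)^{k/2}\|\chi\|_{L^2}$ for $p\ge2$.

**(F3) Gaussian matrices.** For an $m\times m$ matrix with independent $\mathcal N(0,1/m)$ entries, the operator norm tends to $2$ in every $L^p$, $p<\infty$. The average singular value tends to $8/(3\pi)$ in probability.

**(F4) Asymptotic freeness** (Voiculescu, 1991; Collins and Śniady, 2006, for the orthogonal group). Take two independent finite families of random $m\times m$ matrices with norms bounded in probability. Suppose the law of each family is invariant under simultaneous orthogonal conjugation. Consider a product of fixed length whose factors alternate between the families. If every factor has $\operatorname{tr}_m\to0$ in probability, so does the product.

**(F5) Quadratic forms.** Suppose the law of $Z$ is invariant under orthogonal conjugation and $\|Z\|$ is bounded in probability. Then $\langle u,Zu\rangle-\operatorname{tr}_mZ\to0$ in probability for a fixed unit vector $u$. Indeed, $u$ may be replaced by a uniform unit vector, and then the conditional variance is $O(\|Z\|^2/m)$.

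## B Proof of the Convergence Bound (5)

### B.1 Analysis of learning rates

Put $c_t=a_t^2/B_t$.

**Lemma B.1.** *We have $La_t^2\le A_{t-1}B_{t-1}/6400$ and $B_t\le2B_{t-1}$. The sequences $a_t$ and $c_t$ grow by a factor at most $1+p_0/32$ per step. Moreover, $T=O(\mathcal T(L))$.*

*Proof.* The first two claims follow from the definition of $\eta_t$. Since $B_{t-1}/(LA_{t-1})=1/A_{t-1}+\mu/(2L)$, the sequence $\eta_t$ is non-increasing. Hence $a_{t+1}/a_t\le1+p_0/80$ and $c_{t+1}/c_t\le(1+p_0/80)^2\le1+p_0/32$.

Every step $t\le T$ has $A_{t-1}<2LR^2/\varepsilon$ and is of one of three kinds.

- If $\eta_t=p_0/80$, then $\log A_t$ increases by at least $p_0/160$. There are $O(\ell/p_0)$ such steps.
- Otherwise, if $A_{t-1}\le2L/\bar\mu$, then $\sqrt{A_t}\ge(1+\eta_t/3)\sqrt{A_{t-1}}\ge\sqrt{A_{t-1}}+1/240$. There are $O(\sqrt{L/\bar\mu})$ such steps.
- The remaining steps occur only if $\bar\mu=\mu$. They have $A_{t-1}>2L/\mu$ and $\eta_t\ge\frac1{80}\sqrt{\mu/(2L)}$. There are $O(1+\sqrt{L/\mu}\log(\mu R^2/\varepsilon))$ of them.

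Each count is $O(\mathcal T(L))$. ∎

### B.2 A generic lemma

**Lemma B.2.** *Let $\gamma\in[p_0/8,1]$, and let positive weights satisfy $b_{t+1}\le(1+p_0/32)b_t$. If nonnegative sequences satisfy $X_t\le(1-\gamma)X_{t-1}+\gamma Y_t$, then*

$$\sum_{t=1}^Tb_tX_{t-1}\le\frac{4b_1}{3\gamma}X_0+\frac32\sum_{t=1}^Tb_tY_t.$$

*Proof.* The left side $\Sigma$ satisfies

$$\Sigma\le b_1X_0+(1+p_0/32)\Big((1-\gamma)\Sigma+\gamma\sum_tb_tY_t\Big).$$

Use $(1+p_0/32)(1-\gamma)\le1-3\gamma/4$ and rearrange. ∎

### B.3 Construction of the Lyapunov function

Define nonnegative functions

$$\Delta_i^0=D_{f_i}(\cdot,0),\qquad\Delta_i^t=\big(1-\tfrac{p_i}4\big)\Delta_i^{t-1}+\tfrac{p_i}4D_{f_i}(\cdot,y^t).$$

Let $\Delta^t=\frac1n\sum_i\Delta_i^t$ and $F^t=f-f(x^*)+\Delta^t$. By induction, $\nabla\Delta_i^t=\nabla f_i-s_i^t$. Therefore $D_{F^t}=2D_f$, and

$$\bar g^t:=\nabla F^{t-1}(y^t)$$

is the mean of $g^t$ given the first $t-1$ rounds. Put $z_i^t=\nabla f_i(y^t)-s_i^{t-1}$.

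**Lemma B.3.** *For every $t\ge1$,*

$$\begin{aligned}A_tF^t(x^t)\le{}&A_{t-1}F^{t-1}(x^{t-1})+a_t\big(\Delta^{t-1}(x^*)-2D_f(x^*,y^t)\big)\\&+a_t\langle\bar g^t,w^t-x^*\rangle+\frac{B_{t-1}}8\|w^t-w^{t-1}\|^2-\frac{A_t}n\sum_i\frac{p_i}{16L_i}\|z_i^t\|^2.\end{aligned}$$

*Proof.* Let $\lambda$ be the affine tangent of $F^{t-1}$ at $y^t$. Then

$$A_tF^{t-1}(x^t)=A_{t-1}\lambda(x^{t-1})+a_t\lambda(w^t)+2A_tD_f(x^t,y^t).$$

Here $\lambda(x^{t-1})\le F^{t-1}(x^{t-1})$, and

$$\lambda(w^t)=\Delta^{t-1}(x^*)-2D_f(x^*,y^t)+\langle\bar g^t,w^t-x^*\rangle.$$

Next, $z_i^t=\nabla\Delta_i^{t-1}(x^t)+\nabla f_i(y^t)-\nabla f_i(x^t)$. By (F1),

$$\|z_i^t\|^2\le4L_i\big(\Delta_i^{t-1}(x^t)+D_{f_i}(x^t,y^t)\big).$$

Consequently

$$\Delta_i^t(x^t)-\Delta_i^{t-1}(x^t)=\frac{p_i}4\big(D_{f_i}(x^t,y^t)-\Delta_i^{t-1}(x^t)\big)\le\frac12D_{f_i}(x^t,y^t)-\frac{p_i}{16L_i}\|z_i^t\|^2.$$

Average over $i$, multiply by $A_t$, and add to the first identity. Since $x^t-y^t=\frac{a_t}{A_t}(w^t-w^{t-1})$, Lemma B.1 gives $\frac52A_tD_f(x^t,y^t)\le\frac{B_{t-1}}8\|w^t-w^{t-1}\|^2$. ∎

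Below, sums over $t$ run from $1$ to $T$, and $V_t=\mathbb E\|g^t-\bar g^t\|^2$.

**Lemma B.4 (downlink error).**

$$\begin{aligned}&\sum_t\mathbb E\Big[a_t\langle\bar g^t,w^t-x^*\rangle+\frac{B_{t-1}}8\|w^t-w^{t-1}\|^2\Big]\\&\qquad\le\frac{B_0R^2}2+\frac12\sum_ta_t\mathbb ED_f(x^*,y^t)+\frac32\sum_tc_tV_t+O_*(\delta^2).\end{aligned}$$

*Proof.* The quadratic

$$u\mapsto a_t\langle\bar g^t,u\rangle+\frac{a_t\mu}4\|u-y^t\|^2+\frac{B_{t-1}}2\|u-u^{t-1}\|^2$$

has Hessian $B_tI$. Its minimizer $\bar u^t$ is the conditional mean of $u^t$, and $B_t\mathbb E\|u^t-\bar u^t\|^2=c_tV_t$. Comparing its values at $w^t$ and $x^*$ gives

$$\begin{aligned}a_t\langle\bar g^t,w^t-x^*\rangle\le{}&\frac{a_t\mu}4\|x^*-y^t\|^2+\frac{B_{t-1}}2\|x^*-u^{t-1}\|^2-\frac{B_t}2\|x^*-\bar u^t\|^2\\&+\frac{B_t}2\|w^t-\bar u^t\|^2-\frac{B_{t-1}}2\|w^t-u^{t-1}\|^2.\end{aligned}$$

Write $R_t=\mathbb E\|x^*-u^t\|^2$, $E_t=\mathbb E\|w^t-u^t\|^2$ and $W_t=\mathbb E\|w^t-w^{t-1}\|^2$. Then

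$$\mathbb E\|x^*-\bar u^t\|^2=R_t-\frac{c_tV_t}{B_t},\qquad\mathbb E\|w^t-\bar u^t\|^2\le2E_t+\frac{2c_tV_t}{B_t},$$

$$\mathbb E\|w^t-u^{t-1}\|^2\ge\frac{W_t}2-E_{t-1}.$$

Using also strong convexity,

$$\begin{aligned}a_t\mathbb E\langle\bar g^t,w^t-x^*\rangle\le{}&\frac{a_t}2\mathbb ED_f(x^*,y^t)+\frac{B_{t-1}R_{t-1}-B_tR_t}2+\frac32c_tV_t\\&+B_tE_t+\frac{B_{t-1}E_{t-1}}2-\frac{B_{t-1}W_t}4.\end{aligned}$$

By (2), $E_t\le\frac1{50}(E_t+W_t)+\delta^2$, so $E_t\le W_t/49+2\delta^2$. Also $E_0=0$. The terms containing $E_t$ or $E_{t-1}$ therefore sum to at most

$$\frac32\sum_tB_tE_t\le\frac18\sum_tB_{t-1}W_t+O_*(\delta^2).$$

Summing over $t$ proves the claim. ∎

**Lemma B.5 (uplink error).**

$$\frac32\sum_tc_tV_t\le\sum_t\frac{A_t}n\sum_i\frac{p_i}{16L_i}\mathbb E\|z_i^t\|^2+\frac{LR^2}{100}+O_*(\delta^2).$$

*Proof.* Let $\xi_i^t=h_i^t-s_i^t$. Then $m_i^t=2z_i^t-\xi_i^{t-1}+\zeta_i^t$, where $\zeta_i^t$ is the centered error of $\mathcal Q_i$. The errors are uncorrelated, so $V_t=n^{-2}\sum_i\mathbb E\|\zeta_i^t\|^2$.

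Fix $i$ and put $\gamma=p_i/8$. The terms with $z_i^t$ cancel in the update of $\xi_i^t$:

$$\xi_i^t=(1-\gamma)\xi_i^{t-1}+\gamma\zeta_i^t.$$

Let $X_t=\mathbb E\|\xi_i^t\|^2$ and $Z_t=\mathbb E\|z_i^t\|^2+\delta^2/8$. By (3), $\mathbb E\|\zeta_i^t\|^2\le(16Z_t+4X_{t-1})/p_i$. Hence

$$X_t\le\big((1-\gamma)^2+\gamma/2\big)X_{t-1}+2\gamma Z_t\le(1-\gamma)X_{t-1}+2\gamma Z_t.$$

Lemma B.2 with weights $c_t$ now gives

$$\frac32\sum_tc_t\mathbb E\|\zeta_i^t\|^2\le\frac{42}{p_i}\sum_tc_tZ_t+\frac{64c_1}{p_i^2}X_0.$$

Sum over $i$ and divide by $n^2$. For the first term use $c_t\le A_t/(6400L)$ and $p_i^2\ge L_i/(nL)$. For the second use $c_1\le p_0^2/(6400L)$, $p_i\ge p_0$ and (4). ∎

### B.4 Main bound

Apply Lemma B.2 to $\Delta_i^t(x^*)$, with $\gamma=p_i/4$ and weights $a_t$. Since $a_1\le p_i/80$, averaging over $i$ gives

$$\sum_ta_t\Delta^{t-1}(x^*)\le\frac1{15}D_f(x^*,0)+\frac32\sum_ta_tD_f(x^*,y^t).$$

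Sum Lemma B.3 over $t$, and insert this inequality and Lemmas B.4 and B.5. The terms with $D_f(x^*,y^t)$ cancel, and so do those with $\|z_i^t\|^2$. Both $F^0(0)$ and $D_f(x^*,0)$ are at most $LR^2/2$, and $B_0\le3L/2$. Therefore

$$A_T\,\mathbb EF^T(x^T)\le\Big(\frac12+\frac1{30}+\frac34+\frac1{100}\Big)LR^2+O_*(\delta^2)\le\frac32LR^2+O_*(\delta^2).$$

Since $F^T\ge f-f(x^*)$ and $A_T\ge2LR^2/\varepsilon$, this proves (5). ∎

## C Proof of Theorem 5.3

### C.1 A two-party statement

Alice holds $O_1$ and Bob holds $O_2$, independent Haar-distributed orthogonal $m\times m$ matrices. Fix a unit vector $u_0$ and let $u_j=(O_2O_1)^ju_0$. In a deterministic two-party protocol, the bits sent so far determine who sends the next bit.

**Proposition C.1.** *There is an absolute constant $C_0$ with the following property. Fix $K\in\mathbb N$ and $\sigma\in(0,1)$. Consider a deterministic protocol in which Alice sends at most $\beta m$ bits and at most $m^{2-\sigma}$ bits are sent in total. Let Alice output $\phi\in\mathbb R^m$ with $\|\phi\|\le1$. With probability at least $\frac34-o(1)$,*

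$$|\langle\phi,u_j\rangle|\le400\,e^{C_0\beta}\,16^{-j}\qquad(1\le j\le K).$$

*Here $o(1)\to0$ as $m\to\infty$, uniformly over $\beta$ and the protocol.*

### C.2 Gaussian representation

Let $X',X'',Y',Y''$ be independent $m\times m$ matrices with independent $\mathcal N(0,1/m)$ entries. Realize $O_1$ and $O_2$ as the orthogonal polar factors of $X=X'+X''$ and $Y=Y'+Y''$. Define

$$v_j=(Y'X')^ju_0,\qquad\varrho=\frac{4\sqrt2}{3\pi}>\frac12.$$

**Lemma C.2.** *For each fixed $j$, we have $\mathbb E\langle\phi,\varrho^{-2j}v_j-u_j\rangle^2\to0$, uniformly over functions $\phi$ of $(O_1,O_2)$ with $\|\phi\|\le1$.*

*Proof.* Put $z=\varrho^{-2j}v_j-u_j$. A tilde denotes a conditionally independent copy given $(O_1,O_2)$. Then

$$\mathbb E\langle\phi,z\rangle^2\le\mathbb E\big\|\mathbb E[zz^\top\mid O_1,O_2]\big\|_F\le\big(\mathbb E\langle z,\tilde z\rangle^2\big)^{1/2}.$$

All moments of $\|z\|$ are bounded by (F3). So it suffices to prove $\langle z,\tilde z\rangle\to0$ in probability.

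Write $X'=(O_1P+N)/2$, where $P=(X^\top X)^{1/2}$ and $N=X'-X''$. The matrices $O_1,P,N$ are independent, and their laws are invariant under orthogonal conjugation. By (F3), $\operatorname{tr}_mP\to2\varrho$. By (F4) applied to the centered matrices, $\operatorname{tr}_m(P\tilde P)\to4\varrho^2$. The normalized trace of $N$ or $\tilde N$ times an independent matrix of bounded norm tends to zero.

Hence, for $U\in\{X'/\varrho,O_1\}$ and $\tilde U\in\{\tilde X'/\varrho,O_1\}$,

$$\operatorname{tr}_mU\to0,\qquad\operatorname{tr}_m\tilde U\to0,\qquad\operatorname{tr}_m(U^\top\tilde U)\to1.$$

The same holds for Bob's corresponding matrices $V,\tilde V$.

In the product $(U^\top V^\top)^j(\tilde V\tilde U)^j$, write the middle factor as $V^\top\tilde V=I+(V^\top\tilde V-I)$. By (F4), the second summand contributes $o(1)$ to the normalized trace. The first leaves a shorter product with middle factor $U^\top\tilde U$. Repeating this step shows that the normalized trace tends to $1$.

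Expanding $\langle z,\tilde z\rangle$ and applying (F5) to its four terms gives the limit $1-1-1+1=0$. ∎

### C.3 The posterior means

Pad the transcript to length $\bar t=\lfloor m^{2-\sigma}\rfloor$ with zeros sent by Bob. Let $\Pi_t$ be its first $t$ bits, and let $\mathcal F_t$ be the $\sigma$-field generated by $(X',Y',\Pi_t)$. Define

$$\bar X_t=\mathbb E[X''\mid\mathcal F_t],\qquad\bar Y_t=\mathbb E[Y''\mid\mathcal F_t],$$

$$J_t=\mathbb E\big[(\bar X_{t+1}-\bar X_t)^\top(\bar X_{t+1}-\bar X_t)\mid\mathcal F_t\big].$$

Both $\bar X_t$ and $\bar Y_t$ are martingales starting at zero. Every $v_j$ is $\mathcal F_0$-measurable.

Each event $\{\Pi_t=\pi\}$ is the intersection of an event about $(X',X'')$ with an event about $(Y',Y'')$. These two pairs are therefore independent given $\Pi_t$. This has two consequences.

1. $\bar X_t$ is a function of $(X',\Pi_t)$ and equals $\mathbb E[X''\mid\mathcal F_t,Y'']$. The symmetric statement holds for $\bar Y_t$.
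2. $J_t$ is a function of $(X',\Pi_t)$. Indeed, if Bob sends the next bit, then $\bar X_{t+1}=\bar X_t$. If Alice sends it, the increment is a function of $(X',X'',\Pi_t)$, so conditioning on $Y'$ has no effect.

The next lemma is a form of the Fisher information bound of Barnes et al. (2020).

**Lemma C.3.** *We have $\sum_{t<\bar t}\mathbb E\operatorname{tr}J_t=\mathbb E\|\bar X_{\bar t}\|_F^2\le2\beta$ and $\mathbb E\|\bar Y_{\bar t}\|_F^2\le2m^{1-\sigma}$.*

*Proof.* The equality is orthogonality of martingale increments.

Let $g\sim\mathcal N(0,I/m)$, and let $\mathcal E$ be an event of probability $p>0$. For any vector $a$, Jensen's inequality gives $\exp\langle a,\mathbb E[g\mid\mathcal E]\rangle\le e^{\|a\|^2/(2m)}/p$. Optimizing over $a$ yields

$$\|\mathbb E[g\mid\mathcal E]\|^2\le\frac2m\log\frac1p.$$

Given $(X',Y',Y'')$, the transcript is a function of $X''$ with at most $2^{\beta m}$ values. Average the last inequality over these values, and bound the entropy by $\beta m\log2$. The argument for Bob is the same. ∎

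Call a matrix *Alice's at time $t$* if it is a function of $(X',X'',\Pi_t)$, and define *Bob's* similarly. The next lemma says that, tested against one player's matrix, the other player's Gaussian factor can be replaced by the posterior mean.

**Lemma C.4.** *Let $p\ge2$, and let $M$ have $m$ columns and $\|M\|_F\le1$. There are constants $C_{p,j}$ such that*

$$\mathbb E\|M(X'-\bar X_t)v_j\|^p\le C_{p,j}\,m^{-p/2}\quad\text{if $M$ is Bob's at time $t$},$$

$$\mathbb E\|M(Y'-\bar Y_t)X'v_j\|^p\le C_{p,j}\,m^{-p/2}\quad\text{if $M$ is Alice's at time $t$}.$$

*Proof.* Let $M$ be Bob's, and put $N=X'-X''$. By consequence 1,

$$M(X'-\bar X_t)v_j=\mathbb E[MNv_j\mid\mathcal F_t,Y''].$$

By Jensen's inequality it suffices to bound $\mathbb E\|MNv_j\|^p$.

Now condition on $(X,Y',Y'')$. This fixes the transcript and $M$, while $N$ still has independent $\mathcal N(0,2/m)$ entries. By the singular value decomposition of $M$ and convexity, it suffices to treat

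$$\chi(N)=a^\top Nv_j=a^\top N\Big(Y'\,\frac{X+N}2\Big)^ju_0$$

uniformly over unit vectors $a$. Put $D=1+\|X\|+\|Y'\|+\|N\|$.

The gradient of $\chi$ is a sum of $j+1$ rank-one matrices, each of norm at most $D^{2j}$. By (F2),

$$\operatorname{Var}_N\chi\le\frac{2(j+1)^2}m\,\mathbb E_ND^{4j}.$$

Integration by parts in the leading factor $N$ gives

$$\mathbb E_N\chi=\frac2m\,\mathbb E_N\sum_{k,l}a_k\frac{\partial(v_j)_l}{\partial N_{kl}}.$$

Consider one of the $j$ occurrences of $X'$ in $v_j$, and write $v_j=ZX'z$ accordingly. It contributes $\frac12\sum_{k,l}a_kZ_{lk}z_l=\frac12z^\top Za$ to the inner sum. Hence $|\mathbb E_N\chi|\le\frac jm\mathbb E_ND^{2j}$.

Thus the conditional $L^2$ norm of $\chi$ is at most $3(j+1)(\mathbb E_ND^{4j}/m)^{1/2}$. Since $\chi$ has degree at most $j+1$, (F2) bounds its conditional $L^p$ norm. Removing the conditioning with (F3) proves the first claim.

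For the second claim, put $N=Y'-Y''$ and condition on $(X',X'',Y)$. The same computation applies to $a^\top NX'\big(\frac{Y+N}2X'\big)^ju_0$, which has one additional fixed factor. ∎

**Lemma C.5.** *Let $\iota=64^{-K}$. For $0\le t\le\bar t$, let $M_t$ be Alice's at time $t$, with $\|M_t\|_F\le1$. With probability $1-o(1)$, simultaneously for all $t$,*

$$\|M_tv_{j+1}\|\le3\|\bar X_tv_j\|+2\iota\qquad(0\le j<K).\tag{7}$$

*Proof.* We use the identity

$$v_{j+1}=\bar Y_t\bar X_tv_j+\bar Y_t(X'-\bar X_t)v_j+(Y'-\bar Y_t)X'v_j.$$

For the first term, apply Doob's inequality to the submartingale $(\|\bar Y_t\|-\frac52)_+$. With (F3), it gives

$$\mathbb P\big(\max_t\|\bar Y_t\|>3\big)\le2\,\mathbb E\big(\|Y''\|-\tfrac52\big)_+=o(1).$$

For the second term, Doob's inequality and Lemma C.3 give $\max_t\|\bar Y_t\|_F^2\le m^{1-\sigma/2}$ with probability $1-o(1)$. Apply Lemma C.4 with $p=8/\sigma$ to Bob's matrix $M=\bar Y_t/\|\bar Y_t\|_F$, taking $M=0$ if $\bar Y_t=0$. By Markov's inequality,

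$$\mathbb P\big(\|M(X'-\bar X_t)v_j\|>\iota\,m^{-1/2+\sigma/4}\big)\le C_{K,\sigma}\,m^{-2}.$$

For the third term, Lemma C.4 likewise gives $\mathbb P(\|M_t(Y'-\bar Y_t)X'v_j\|>\iota)\le C_{K,\sigma}m^{-2}$.

There are only $K(\bar t+1)=o(m^2)$ pairs $(t,j)$. A union bound and $\|M_t\|\le1$ give (7). ∎

### C.4 Proof of Proposition C.1

For $t<\bar t$, take $M_t=(J_t/\operatorname{tr}J_t)^{1/2}$, or $M_t=0$ if $J_t=0$. By consequence 2, this matrix is Alice's at time $t$. Take $M_{\bar t}=\phi^\top$. Define

$$\Psi_t=1+\sum_{j=0}^K64^{2j}\|\bar X_tv_j\|^2,\qquad\Psi_0=1.$$

For $t<\bar t$, the event that (7) holds at time $t$ belongs to $\mathcal F_t$. On this event, the martingale property gives

$$\begin{aligned}\mathbb E[\Psi_{t+1}-\Psi_t\mid\mathcal F_t]&=\operatorname{tr}J_t\sum_{j=0}^K64^{2j}\|M_tv_j\|^2\\&\le\operatorname{tr}J_t\Big(1+64^2\sum_{j<K}64^{2j}\big(18\|\bar X_tv_j\|^2+8\iota^2\big)\Big)\\&\le18\cdot64^2\,\Psi_t\operatorname{tr}J_t.\end{aligned}$$

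The last step uses $8\iota^2\sum_{j<K}64^{2j}\le1$.

Let $\tau$ be the first $t<\bar t$ at which (7) fails, or $\bar t$ if there is none. Concavity of the logarithm and Lemma C.3 give

$$\mathbb E\log\Psi_\tau\le18\cdot64^2\sum_{t<\bar t}\mathbb E\operatorname{tr}J_t\le36\cdot64^2\beta.$$

Put $C_0=72\cdot64^2$. Since $\log\Psi_\tau\ge0$, Markov's inequality gives $\sqrt{\Psi_\tau}\le e^{C_0\beta}$ with probability at least $\frac34$.

By Lemma C.5, with probability $1-o(1)$ we have $\tau=\bar t$ and (7) holds at time $\bar t$. When both events occur,

$$|\langle\phi,v_j\rangle|\le3\|\bar X_{\bar t}v_{j-1}\|+2\iota\le320\,e^{C_0\beta}\,64^{-j}\qquad(1\le j\le K).$$

Lemma C.2 and $\varrho^{-2}<4$ finish the proof. ∎

### C.5 The hard quadratic

Let $\mathcal I\subset[n]$ and $H\le L/2$ satisfy

$$\sum_{j\in\mathcal I}L_j\ge nH,\qquad\sum_{j\notin\mathcal I}L_j\ge nH.$$

Put $\lambda=H/3$ and $\nu=8000e\,\bar\mu$, and assume $\lambda\ge\nu$. Let $m=\lfloor d/2\rfloor$ and write $x=(x_1,x_2)\in\mathbb R^{2m}$. If $d$ is odd, the extra coordinate enters only through $\|x\|^2$, and we suppress it. For a scalar $\theta$ chosen below, define

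$$\Phi_1(x)=\frac\lambda2\|O_1x_1-x_2\|^2+\frac\nu4\|x\|^2-\theta\langle u_0,x_1\rangle,$$

$$\Phi_2(x)=\frac\lambda2\|O_2x_2-x_1\|^2+\frac\nu4\|x\|^2.$$

Worker $j\in\mathcal I$ receives $f_j=nL_j\Phi_1/\sum_{k\in\mathcal I}L_k$. The other workers share $\Phi_2$ in the same way.

Both $\Phi_1$ and $\Phi_2$ are convex and $H$-smooth. So $f_j$ is $L_j$-smooth, and $f=\Phi_1+\Phi_2$ is $L$-smooth and $\nu$-strongly convex. If $\|x^*\|\le R$, then

$$\frac1n\sum_j\|\nabla f_j(0)\|^2\le n\|\nabla f(0)\|^2\le nL^2R^2\le G^2,$$

and the instance is admissible.

**Lemma C.6.** *Suppose a randomized two-party protocol lets Alice output a point of expected accuracy $\varepsilon$ on every admissible instance above. Suppose that on each such instance she sends at most $\mathfrak b$ bits in expectation, and the expected total is at most $d^{2-\sigma}$. For large $d$,*

$$\mathfrak b\ge d\,\big(c\,\mathcal T(H)-c'\big),$$

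*where $c,c'>0$ are absolute constants.*

*Proof.* **The minimizer.** Let $W(x_1,x_2)=(O_2x_2,O_1x_1)$, an orthogonal map. Define $q\in(0,1)$ by $q+1/q=2+\nu/\lambda$. Then $q^2\ge1/8$ and $\log(1/q)\le\sqrt{\nu/\lambda}$. The Hessian of $f$ is

$$\lambda(2I-W-W^\top)+\nu I=\frac\lambda q(I-qW)(I-qW^\top).$$

We can therefore choose $\theta$, independently of $O_1$ and $O_2$, so that

$$x^*=s\sum_{j\in\mathbb Z}q^{|j|}W^j(u_0,0),\qquad s^2=\frac{R^2}4\cdot\frac{1-q^2}{1+q^2}.$$

For $j\ge0$ we have $W^{2j}(u_0,0)=(u_j,0)$, and odd powers lie in the second block. By (F4) and (F5), $\langle u_0,u_j\rangle\to0$ for $j\ge1$. Any fixed finite set of the vectors $W^j(u_0,0)$ is thus asymptotically orthonormal. Since the series converges geometrically,

$$\|x^*\|\to R/2,\qquad\langle x_1^*,u_j\rangle\to sq^{2j}$$

in probability. In particular, the instance is admissible with probability $1-o(1)$.

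**Its tail.** Set

$$k=\Big\lfloor\frac14\sqrt{\frac\lambda\nu}\,\log\frac{\nu R^2}{8000\,\varepsilon}\Big\rfloor=\Big\lfloor\frac{\mathcal T(H)}{4\sqrt{24000e}}\Big\rfloor.$$

Then $q^{4k}\ge8000\varepsilon/(\nu R^2)$. We may assume $k\ge1$. Choose $K$, independent of $d$, with $\sum_{j=k}^Kq^{4j}\ge q^{4k}/(2(1-q^4))$. This gives

$$s^2\sum_{j=k}^Kq^{4j}\ge\frac{R^2q^{4k}}{32}.\tag{8}$$

**Truncation.** Stop the protocol, with output $0$, before Alice exceeds $10\mathfrak b$ bits or the total exceeds $10d^{2-\sigma}$. For large $d$ the latter is at most $m^{2-\sigma/2}$. By three applications of Markov's inequality, the truncated protocol has $f(\hat x)-f(x^*)\le10\varepsilon$ with probability at least $\frac7{10}-o(1)$.

In that case strong convexity gives $\|\hat x-x^*\|\le Rq^{2k}/20$. Combine this with (8) and asymptotic orthonormality. Since $1/\sqrt{32}-1/20>1/10$, with probability at least $\frac7{10}-o(1)$ we have

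$$\|\hat x\|\le R,\qquad\Big(\sum_{j=k}^K\langle\hat x_1,u_j\rangle^2\Big)^{1/2}\ge\frac{Rq^{2k}}{10}\ge\frac R{10}\,8^{-k}.\tag{9}$$

For each value of the seed, apply Proposition C.1 with $\sigma/2$ in place of $\sigma$, with $\beta=10\mathfrak b/m$, and with $\phi=\hat x_1/\max\{R,\|\hat x_1\|\}$. Since $\frac34+\frac7{10}>1$, its conclusion and (9) hold together with positive probability for large $d$. Hence

$$\tfrac1{10}\,8^{-k}\le800\,e^{C_0\beta}\,16^{-k}.$$

Thus $C_0\beta\ge(k-13)\log2$, which proves the lemma. ∎

### C.6 Completing the proof

**Downlink.** No $L_j$ exceeds half of $\sum_jL_j$. The workers can therefore be split into two groups, each carrying at least a third of this sum. To see this, take a single worker with at least a third if one exists, and otherwise add workers until a third is reached.

Let $\mathcal I$ be one group and put $H=L/3$. Alice simulates the server and the workers in $\mathcal I$, and Bob simulates the other workers. By Definition 2.1 this is a two-party protocol, and Alice's bits are exactly the broadcasts.

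If $C$ is large enough, then $\lambda\ge\nu$ and $c\,\mathcal T(H)\ge2c'$. Lemma C.6 gives $\mathfrak b_0=\Omega(d\,\mathcal T(L))$.

**Uplink, logarithmic term.** This is the volume argument of Tsitsiklis and Luo (1987). Draw $v$ uniformly from the ball of radius $R$ and set

$$f_j(x)=\frac{nL\,L_j}{2\sum_kL_k}\|x\|^2-\mathbf 1_{j=i}\,nL\langle v,x\rangle.$$

The instance is admissible, and $f(x)-f(x^*)=\frac L2\|x-v\|^2$. With probability at least $\frac12$, worker $i$ sends at most $4\mathfrak b_i$ bits and $\|\hat x-v\|^2\le8\varepsilon/L$.

Given the seed, worker $i$'s bits determine the output. So these executions have at most $2^{4\mathfrak b_i}$ outputs, and

$$\frac12\le2^{4\mathfrak b_i}\Big(\frac{8\varepsilon}{LR^2}\Big)^{d/2}.$$

Since $LR^2/\varepsilon\ge C$, this gives $\mathfrak b_i=\Omega(d\ell)$.

**Uplink, square-root term.** Take $\mathcal I=\{i\}$ and $H=L_i/(2n)$. If $\lambda<\nu$, then $\mathcal T(L_i/n)=O(\ell)$, and the previous bound suffices.

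Otherwise Alice simulates worker $i$, and Bob simulates all other nodes. Bob writes every message of those nodes into the transcript, so Alice can compute the output. Alice's bits are exactly those of worker $i$. Lemma C.6 gives $\mathfrak b_i\ge d(c\,\mathcal T(H)-c')$. Together with $\mathfrak b_i=\Omega(d\ell)$ and $\ell\ge1$, this yields

$$\mathfrak b_i=\Omega\big(d\,(\mathcal T(L_i/n)+\ell)\big).\qquad∎$$
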